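\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[L\'evy webs]{L\'evy webs and a sharp invariance principle for coalescing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60F17, 60G51}
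\keywords{Coalescing random walk, stable web, L\'evy process, voter model}

\begin{abstract}
We construct a web of aged paths for every real L\'evy process whose exponent satisfies $\int(1+\Re\psi)^{-1}<\infty$. We show that rescaled coalescing random walks converge to it, in the metric of Mountford and Ravishankar, if and only if a single walk converges and the Green function at the origin of the difference of two walks converges. For a fixed aperiodic kernel this gives convergence to the stable web ($1<\alpha\le2$) on the whole domain of attraction. The convergence extends down to the birth points of the paths. We obtain for all these webs two path properties previously known in the Brownian case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns scaling limits of coalescing random walks on $\Z$ started from every space-time point. For Brownian limits the usual framework is the Brownian web \cite{FINR}. Convergence in its topology needs roughly a third moment \cite{NRS,BMRV}, because long jumps of very young particles destroy tightness. Berestycki, Garban and Sen \cite{BGS} reached finite variance with a coarser topology. When the limit process jumps, the same difficulty is present in the limit. (For sets of c\`adl\`ag paths that do remain tight, see \cite{FS}.)

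Evans, Morris and Sen \cite{EMS} proved that coalescing stable processes of index $\alpha>1$ become locally finite at once. Mountford, Ravishankar and Valle \cite{MRV} then built a stable web in which each path carries an age and young paths have little weight. Mountford and Ravishankar \cite{MR} introduced a more homogeneous metric $d_\cX$ on collections of aged paths. Their main theorem is convergence in $d_\cX$ for two classes of kernels: symmetric kernels with $n^{1+\alpha}p(n)\to C\in(0,\infty)$, $1<\alpha<2$, and centred kernels of finite variance. We know of no more general convergence theorem for these webs.

We replace these hypotheses by necessary and sufficient conditions (Theorem~\ref{main}). The kernel may vary with the scaling parameter, and the limit may be any L\'evy process satisfying the classical integral test for two copies to meet. For a fixed kernel, convergence to the stable web holds exactly when the kernel is aperiodic and in the domain of attraction (Corollary~\ref{stable}). This allows asymmetric and one-sided jumps, slowly varying corrections, kernels with no pointwise asymptotics, and infinite variance when $\alpha=2$.

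We also prove convergence of information that $d_\cX$ discards. If the younger path is stopped at every coalescence, the web splits into branches. We show that the point process of branches converges, each branch being followed from its birth point. In the limit, branches have birth points and distinct birth times. These two properties are proved in \cite{MR} for the Brownian case and left open there for $\alpha<2$.

Several ideas come from earlier work. Approximation by finitely many paths follows \cite{FINR,MRV}. The role of the oldest ancestor is noted in \cite[Section 4]{MR}, and the splitting into branches is the elder rule of persistent homology \cite{EH}. The negative correlation inequality is Arratia's \cite{Ar}. Bounding the density by repeated loss of a fraction of the particles goes back to Bramson and Griffeath \cite{BG}. Hermon, Li, Yao and Zhang \cite{HLYZ} obtained matching upper and lower density bounds for transitive chains with symmetric rates in continuous time. We need such bounds for arbitrary kernels in discrete time, with absolute constants, and prove them here.

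Section 2 recalls the metric and gives a deterministic convergence criterion. Section 3 proves the invariance principle, using two estimates on newly born paths. Section 4 proves these estimates by following a voter cluster to its extinction. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on the scaling parameter $N$.

\section{The construction}

We begin with the definitions of \cite{MR}.

\begin{definition}
An \emph{aged path} with birth time $\sigma$ is a c\`adl\`ag map $e=(\gamma,a):(\sigma,\infty)\to\R\times(0,\infty)$ such that $a(\sigma+)=0$, $a(s)-s$ is nondecreasing, and $\gamma$ and $a$ have no common jump.
\end{definition}

For $t\ge1$ let
\[
b_t(e)=\inf\{s>\sigma:\ |s|\le t,\ |\gamma(s)|\le t,\ a(s)\ge2^{-t}\},
\]
and let $\Pi_te$ be the restriction of $e$ to $[b_t(e),t]$, which is empty if $b_t(e)=\infty$. For a collection $\Gamma$, let $\Pi_t\Gamma$ be the set of nonempty projections $\Pi_te$, $e\in\Gamma$, that are maximal under restriction. The space $\cX$ consists of the collections for which every nonempty projection extends to a maximal one and each $\Pi_t\Gamma$ is finite.

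For functions on compact intervals put
\[
d(f,g)=\inf_\lambda\sup_s\big(|\lambda(s)-s|+|f(s)-g(\lambda(s))|\big),
\]
the infimum being over increasing homeomorphisms between the domains. Put $d(e,e')=d(\gamma,\gamma')\vee d(a,a')$, and write $d$ also for the Hausdorff distance between finite sets of such pairs. Then
\[
d_\cX(\Gamma,\Gamma')=\int_1^\infty e^{-t}\big(d(\Pi_t\Gamma,\Pi_t\Gamma')\wedge1\big)\,dt .
\]
Identifying collections at distance zero gives a separable metric space. The theorems of Prokhorov and Skorokhod will be applied in its completion.

\begin{definition}
A \emph{forest} is a countable collection of aged paths, called \emph{branches}, each with a \emph{death time} $\zeta\in(\sigma,\infty]$, satisfying the following. (A branch is \emph{alive} on $(\sigma,\zeta)$.)
\begin{enumerate}[label=(\roman*)]
\item The limit $\gamma(\sigma+)$ exists, and $a(s)=s-\sigma$ while the branch is alive.
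\item For each branch $e$ and each $s>\sigma(e)$, some branch alive at $s$ coincides with $e$ on $[s,\infty)$.
\item If $e(s)=e'(s)$, then $e$ and $e'$ coincide on $[s,\infty)$.
\end{enumerate}
Put $\theta(e,e')=\inf\{s:e(s)=e'(s)\}$. The forest is \emph{regular} if, for all $e\ne e'$, we have $\zeta(e)\wedge\zeta(e')\le\theta(e,e')$, and $\gamma_e$ is continuous at $\zeta(e)$ and at $\theta(e,e')$ when these are finite.
\end{definition}

Extend a branch by $(\gamma(\sigma+),0)$ on $(-\infty,\sigma]$. It is then a point $(\sigma,\zeta,\gamma,a)$ of $\R\times(-\infty,\infty]\times D(\R,\R^2)$, where the last factor has the Skorokhod $J_1$ topology. Convergence of branches refers to this space. We say that forests $\Gamma_N$ converge \emph{vaguely} to $\Gamma$ if $\sum_{e\in\Gamma_N}F(e)\to\sum_{e\in\Gamma}F(e)$ for every bounded continuous $F$ that vanishes outside one of the sets
\begin{equation}\label{EL}
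\{|\sigma|\le L,\ |\gamma(\sigma)|\le L,\ \zeta-\sigma\ge1/L\}.
\end{equation}

\begin{proposition}\label{det}
Let $\Gamma_N\in\cX$ be forests and let $\Gamma$ be a regular forest. Suppose that to each $e\in\Gamma$ there corresponds, for large $N$, a branch $e^N\in\Gamma_N$, with the following properties.
\begin{enumerate}[label=(\Alph*)]
\item $e^N\to e$, and $\theta(e^N,f^N)\to\theta(e,f)$ for $e\ne f$.
\item For each $L$ there is a finite $\Gamma(L)\subset\Gamma$ such that the following holds for large $N$. Every branch of $\Gamma_N$ that is alive at some $s\in[-L,L]$ with $|\gamma(s)|\le L$ and $s-\sigma\ge1/L$ equals $e^N$ for some $e\in\Gamma(L)$.
\end{enumerate}
Then $\Gamma\in\cX$ and $d_\cX(\Gamma_N,\Gamma)\to0$.
\end{proposition}

\begin{proof}
For a branch $e$ put
\[
H_e(s)=\max\{|s|,|\gamma(s)|,-\log_2(s-\sigma)\},\qquad c_t(e)=\inf\{s:H_e(s)\le t\},
\]
with $H_e=\infty$ on $(-\infty,\sigma]$. Call $e$ \emph{active} if $c_t(e)<\zeta(e)$. In that case $b_t(e)=c_t(e)$. By (ii), applied at $s=b_t(e)$, every nonempty projection is a restriction of the projection of an active branch. So the maximal projections are those of the active $e$ for which no active $f$ satisfies
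\begin{equation}\label{dom}
c_t(f)<c_t(e)\quad\text{and}\quad\theta(e,f)\le c_t(e).
\end{equation}

Discarding countably many $t$, we may assume the following for every $e\in\Gamma$. The monotone function $c_\cdot(e)$ and the path $e$ are continuous at $t$. Also $t\notin\{H_e(s),H_e(s-)\}$ whenever $s$ is a jump time of $\gamma_e$, the time $\zeta(e)$, or a time $\theta(e,f)$.

Suppose $c=c_t(e)$ is finite. Then $c<t$, since otherwise $c_{t'}(e)=\infty$ for all $t'<t$. We have $H_e(c)\le t\le H_e(c-)$, so by regularity $c$ differs from $\zeta(e)$ and from every $\theta(e,f)$.

Take time changes $\lambda_N\to\mathrm{id}$ with $e^N\circ\lambda_N\to e$ locally uniformly. For each $\eps\in(0,1)$ and large $N$,
\[
c_{t+\eps}(e)\le\lambda_N^{-1}(c_t(e^N))\le c_{t-\eps}(e).
\]
Hence $c_t(e^N)\to c_t(e)$, and for large $N$ the branch $e^N$ is active exactly when $e$ is. If $\gamma_e$ jumps at $c$, then $H_e(c)<t<H_e(c-)$, so $\lambda_N^{-1}(c_t(e^N))=c$ for large $N$. Otherwise an active $e$ is continuous at $c$. In both cases $d(\Pi_te^N,\Pi_te)\to0$ for active $e$.

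By (B) with $L\ge2^t$, the active branches of $\Gamma_N$ are among the $e^N$ with $e\in\Gamma(L)$. Distinct branches have distinct approximations for large $N$, by (A), so the active branches of $\Gamma$ lie in $\Gamma(L)$. Since activity is monotone in $t$, this gives $\Gamma\in\cX$.

Let $e\neq f$ be active. If $\theta(e,f)>c_t(e)$, then \eqref{dom} fails for $(e,f)$, and for $(e^N,f^N)$ when $N$ is large. If $\theta(e,f)<c_t(e)$, regularity gives $c_t(f)<\zeta(f)\le\theta(e,f)<c_t(e)$. Then \eqref{dom} holds with strict inequalities, which persist for large $N$. Thus $d(\Pi_t\Gamma_N,\Pi_t\Gamma)\to0$, and dominated convergence finishes the proof.
\end{proof}

\section{L\'evy processes}

Let $X$ be a real L\'evy process with $\E e^{izX_t}=e^{-t\psi(z)}$. We assume throughout that
\begin{equation}\label{D}
U:=\frac1{2\pi}\int_\R f(z)\,dz<\infty,\qquad\text{where } f(z)=\frac1{1+2\Re\psi(z)}.
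\end{equation}
If the integral diverges, two independent copies started at Lebesgue-almost any distance never meet \cite[Section II.5]{Be}.

Under \eqref{D} the characteristic function of $X_t$, $t>0$, is square integrable. So $X_t$ has a density, and $\Re\psi(z)>0$ for $z\ne0$. The difference of two independent copies has the bounded continuous $1$-resolvent density $g(x)=\frac1{2\pi}\int\cos(zx)f(z)\,dz$. By \cite[Corollary II.18 and Theorem II.19]{Be}, the meeting time $\tau$ of two copies started at distance $x$ therefore satisfies
\[
\chi(x):=\E e^{-\tau}=g(x)/U .
\]

Enumerate the dyadic points $(x_i,t_i)$ of the plane, and start independent copies $X_i$ of $X$ from them. Let $Y_j$ follow $X_j$ until it first meets one of $Y_1,\dots,Y_{j-1}$, and follow that path afterwards. Let $\theta_{ij}$ be the meeting time of $Y_i$ and $Y_j$, with $\theta_{ii}=t_i$. For $t>t_i$ put
\[
\beta_i(t)=\inf\{t_j:\theta_{ij}\le t\},\qquad a_i(t)=t-\beta_i(t).
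\]
Let $\cS_0=\{(Y_i,a_i):i\ge1\}$. For stable $X$ this is the stable web of \cite{MRV,MR}.

Let $\Sigma$ be the set of all values $\beta_i(t)$. For $\sigma\in\Sigma$, let $e_\sigma$ be the aged path on $(\sigma,\infty)$ that coincides with $(Y_i,a_i)$ on $[t,\infty)$ whenever $\beta_i(t)=\sigma$. Its death time is the supremum of these $t$. Put $\cS=\{e_\sigma:\sigma\in\Sigma\}$. That this definition makes sense is part of the theorem.

We turn to the walks. For each $N$ fix a probability $p_N$ on $\Z$ that is not a point mass, a centring $\mu_N\in\R$, and a scale $B_N>0$, with $B_N\to\infty$. Let $S_k$ be a $p_N$-walk from $0$, let $\bar S_k=(S_k-k\mu_N)/B_N$, and let $Z_k$ be the difference of two independent copies of $S_k$. Give each site $(x,n)\in\Z^2$ an independent arrow to $(x+\omega,n+1)$, where $\omega$ has law $p_N$. Following the arrows gives coalescing walks. The site $(x,n)$ has rescaled position $(x-n\mu_N)/B_N$. A real time $t$ refers to the lattice time $\lfloor tN\rfloor$.

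A \emph{leaf} is a site that receives no arrow. The \emph{founder} of a site is the earliest leaf whose walk passes through it, ties being broken in favour of the leftmost. It exists because only finitely many sites lead to a given site (see after Proposition~\ref{density}). The founder of a site is also the founder of the earlier sites on its own walk. The \emph{age} of a site is the time elapsed since its founder.

A leaf $v=(x,n)$ defines an aged path with $\sigma_v=n/N$, where $\gamma_v$ is its rescaled walk. As in \cite{MR}, ages are updated half a step late. That is, $a_v(s)=s-\sigma_w$, where $w$ is the founder of the site occupied at lattice time $n\vee\lfloor Ns-\frac12\rfloor$. Put $\zeta_v=(m+\frac12)/N$, where $m$ is the first lattice time at which $v$ is not the founder of the site it occupies. These paths form a forest $\Gamma^N$. It lies in $\cX$, since finitely many sites lead into a bounded region. For $\mu_N=0$ and $B_N=N^{1/\alpha}$ it is the collection studied in \cite{MR}.

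\begin{theorem}\label{main}
Assume \eqref{D}.
\begin{enumerate}[label=(\alph*)]
\item Almost surely $\cS$ is a well-defined regular forest, $\cS$ and $\cS_0$ belong to $\cX$, and $\Pi_t\cS=\Pi_t\cS_0$ for all $t$.
\item $\Gamma^N$ converges in distribution to $\cS$ in $(\cX,d_\cX)$ if and only if
\begin{gather}
\bar S_N\Rightarrow X_1\qquad\text{and}\tag{H1}\\
U_N:=\frac{B_N}N\sum_{k\ge0}e^{-k/N}\,\P(Z_k=0)\longrightarrow U.\tag{H2}
\end{gather}
\item In that case $\Gamma^N$ also converges to $\cS$ vaguely in distribution, jointly with the convergence in (b).
\end{enumerate}
\end{theorem}

The \emph{span} of a kernel is the greatest common divisor of the differences of the points of its support.

\begin{corollary}\label{stable}
Let $X$ be a nondegenerate stable process of index $\alpha\in(1,2]$ and any skewness, and let $p_N=p$ be fixed. Then $\Gamma^N$ converges to the stable web of $X$ if and only if $\bar S_N\Rightarrow X_1$ and $p$ has span one.
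\end{corollary}

\begin{proof}
Assume (H1), and let $r$ be the span. Then $B_N$ is regularly varying of index $1/\alpha$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} gives $B_k\P(Z_k=0)\to rq$, where $q$ is the density at $0$ of the difference of two independent copies of $X_1$. By Karamata's theorem,
\[
U_N\to rq\int_0^\infty e^{-t}t^{-1/\alpha}\,dt=rU .
\]
So (H2) holds exactly when $r=1$.
\end{proof}

\begin{remark}
Walks of span $r>1$ split into $r$ systems that never interact, so span one must be understood in the finite variance case of \cite{MR}. When $p_N$ varies, span one does not replace (H2). For the simple random walk with holding probability $\eps_N\downarrow0$, condition (H2) amounts to $N\eps_N\to\infty$.
\end{remark}

We start with estimates valid for every kernel. For $A\subset\Z$, let $\xi_k^A$ be the set reached after $k$ steps from $A$, and put $\rho_k=\P(0\in\xi_k^\Z)$.

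For finite $A$, let $\eta_k^A$ be the set of sites at time $-k$ whose walks are in $A$ at time $0$. This is the voter model, a Markov chain for the filtration $\cF_k$ generated by the arrows from times $\ge-k$. Its size is a martingale. Let $T_A=\min\{k:\eta^A_k=\emptyset\}$. Then $\P(T_A>k)=\P(\xi^\Z_k\cap A\neq\emptyset)$, and the site $(x,0)$ has lattice age $T_{\{x\}}-1$. Put
\[
G_n=\sum_{k<n}\P(Z_k=0),\qquad R_n=\sum_x\P(x+Z_k=0\text{ for some }k\le n).
\]

The following is a discrete-time form of \cite[Lemma 1]{Ar}.

\begin{lemma}\label{neg}
Let $\xi_k=\xi_k^{A_0}$ for a deterministic $A_0$. If $A$ and $A'$ are disjoint, then
\[
\P(\xi_k\cap A\ne\emptyset,\ \xi_k\cap A'\ne\emptyset)\le\P(\xi_k\cap A\ne\emptyset)\,\P(\xi_k\cap A'\ne\emptyset).
\]
Moreover, for $k<l$ and $q_j=\max_x\P(S_j=x)$,
\begin{equation}\label{two}
\P(x\in\xi_k,\ y\in\xi_l)\le\P(x\in\xi_k)\big(q_{l-k}+\P(y\in\xi_l)\big).
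\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $D$ and $D'$ be the sets of sites at time $k-1$ whose arrows point into $A$ and $A'$. Put $F(D)=\P(\xi_{k-1}\cap D\neq\emptyset)$ for deterministic $D$. By induction, the left side is at most $\E[F(D)F(D')]$. As functions of the independent variables $1_D(x)-1_{D'}(x)$, $F(D)$ is increasing and $F(D')$ is decreasing. Harris's inequality completes the induction.

For \eqref{two}, condition on the set $D$ of sites at time $k$ that lead to $(y,l)$. It is independent of $\xi_k$, and contains $x$ with probability at most $q_{l-k}$. When $x\notin D$, apply the first inequality to $\{x\}$ and $D$.
\end{proof}

The complements of two negatively correlated events are negatively correlated. So Lemma~\ref{neg} and a union bound give
\begin{equation}\label{surv}
1-e^{-|A|\rho_n}\le\P(T_A>n)\le|A|\rho_n .
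\end{equation}
Counting the pairs of particles that meet in the next $j$ steps gives $\rho_n-\rho_{n+j}\le\rho_n^2R_j$. Hence
\begin{equation}\label{atom}
\P(n<T_A\le n+j)\le|A|(\rho_n-\rho_{n+j})\le|A|\rho_n^2R_j .
\end{equation}

\begin{proposition}\label{density}
For every kernel on $\Z$ and every $n\ge1$,
\[
\frac{G_n}{2n}\le\frac1{R_n}\le\rho_n\le2560\,\frac{G_n}n .
\]
In particular $\rho_{jn}\ge c\rho_n/j$ for all $j\ge1$, with an absolute constant $c$.
\end{proposition}

\begin{proof}
The strong Markov property gives $R_nG_n\le\sum_x\sum_{k<2n}\P(x+Z_k=0)=2n$. By translation invariance, $\E|\eta_n^{\{0\}}|=1$ and $\E|\eta_n^{\{0\}}|^2=R_n$. So $\rho_n\ge1/R_n$ by the Cauchy--Schwarz inequality.

For the upper bound we first prove that
\begin{equation}\label{rec}
\rho_{m+n}\le\tfrac34\rho_m+16\,G_n/n .
\end{equation}
Put $Q=\sum_{k<n}q_k$. Since $q_{2k+1}\le q_{2k}\le\P(Z_k=0)$, we have $Q\le2G_n$. Restart the clock at time $m$. Write $A$ for the occupied set at that time, a translation invariant set of density $\rho=\rho_m$. Put $\pi_k(y)=\P(y\in\xi_k^A\mid A)$.

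Call a particle of $A$ \emph{lonely} if it meets no other particle at times $k<n$. Call it \emph{thin} if its trajectory $w$ has $\pi_k(w_k)\le\rho/4$ for at least half of these $k$. Let $\ell$ be the density of lonely particles. The other particles end in groups of size at least two, so translation invariance gives
\[
\rho_{m+n}\le\ell+(\rho-\ell)/2 .
\]

Lonely particles occupy distinct sites. The density of those with $\pi_k(w_k)\le\rho/4$ is therefore at most
\[
\P\big(0\in\xi^A_k,\ \pi_k(0)\le\rho/4\big)=\E\big[\pi_k(0);\,\pi_k(0)\le\rho/4\big]\le\rho/4 .
\]
Summing over $k<n$ shows that the particles that are both lonely and thin have density at most $\rho/2$.

Now condition on $A\ni0$, and on a trajectory $w$ from $0$ that is not thin. Put $V=\sum_{k<n}1\{w_k\in\xi_k^{A\setminus\{0\}}\}$. The particle is lonely exactly when $V=0$, an event that does not depend on the arrows along $w$. We may therefore compute its probability with $w$ fixed and the arrows unconditioned. Then
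\[
\E V\ge\sum_{k<n}(\pi_k(w_k)-q_k)\ge n\rho/8-Q,
\]
and \eqref{two} gives $\E V^2\le2Q\,\E V+(\E V)^2$. Hence
\[
\P(V=0)\le\frac{2Q}{2Q+\E V}\le\frac{16Q}{n\rho}.
\]
So $\ell\le\rho/2+16Q/n$, which proves \eqref{rec}.

The upper bound is trivial for $n\le10$. For $n>10$ let $l=\lceil n/10\rceil$, so that $n-l\ge4n/5$. By \eqref{rec} and induction,
\[
\rho_n\le\tfrac34\rho_{n-l}+16\,G_l/l\le\big(\tfrac{15}{16}\cdot2560+160\big)G_n/n=2560\,G_n/n .
\]
The last assertion follows from the two bounds and $G_{jn}\ge G_n$.
\end{proof}

For a kernel that is not a point mass, $G_n/n\to0$. So all ages are finite, and only finitely many sites lead to a given site.

Let $\varphi_N$ be the characteristic function of $p_N$, and put
\[
f_N(z)=\frac{1\{|z|\le\pi B_N\}}{N\big(1-e^{-1/N}|\varphi_N(z/B_N)|^2\big)} .
\]
For $x\in\Z/B_N$, Fourier inversion gives
\[
g_N(x):=\frac{B_N}N\sum_{k\ge0}e^{-k/N}\P(Z_k=xB_N)=\frac1{2\pi}\int\cos(zx)f_N(z)\,dz .
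\]
The rescaled meeting time $\tau^N$ of two walks started at rescaled distance $x$ satisfies $\chi_N(x):=\E e^{-\tau^N}=g_N(x)/U_N$. Under (H1), $f_N\to f$ pointwise, and the rescaled walk converges to $X$ in the $J_1$ topology \cite[Theorem 16.14]{Ka}.

\begin{lemma}\label{scaled}
Assume \textup{(H1)} and \textup{(H2)}. Then $\sup_x|\chi_N(x)-\chi(x)|\to0$, and
\begin{gather}
\P\big(\max_{k\le n}|\bar S_k|>\delta\big)\le\frac{Cn}{N\delta^2}\qquad(0<\delta\le1),\label{max}\\
\frac{c}{B_N^{-1}+\sqrt{n/N}}\le\frac{B_N}{R_n}\le B_N\rho_n\le\frac{CN}n\qquad(1\le n\le N),\label{rho}\\
\lim_{t\to\infty}\limsup_NB_N\rho_{\lfloor tN\rfloor}=0.\label{decay}
\end{gather}
\end{lemma}

\begin{proof}
Condition (H2) says that $\int f_N\to\int f$. By Scheff\'e's lemma $f_N\to f$ in $L^1$, which gives the first claim.

By the classical criterion for convergence of row sums \cite[Chapter 15]{Ka}, (H1) implies that $N\E[\bar S_1^2\wedge1]$ and $N|\E[\bar S_1;|\bar S_1|\le1]|$ are bounded. Truncation and Kolmogorov's inequality give \eqref{max}.

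Suppose $\max_{k\le n}|Z_k|\le\ell$ with probability at least $1/2$. By the strong Markov property, $R_n\le2\sum_x\P(|x+Z_n|\le\ell)\le2(2\ell+1)$. By \eqref{max} and tightness we may take $\ell=CB_N\sqrt{n/N}$ for $n\le N$. Also $G_n\le eNU_N/B_N$ for $n\le N$. Now \eqref{rho} follows from Proposition~\ref{density}.

Finally,
\[
\frac{B_NG_n}n=\frac1{2\pi}\int_{|z|\le\pi B_N}\frac1n\sum_{k<n}|\varphi_N(z/B_N)|^{2k}\,dz .
\]
For $n=\lfloor tN\rfloor\ge N$, the integrand is at most $ef_N$ and converges to $t^{-1}\int_0^te^{-2s\Re\psi(z)}ds$. This limit tends to $0$ as $t\to\infty$ for $z\ne0$. Dominated convergence, in $N$ and then in $t$, gives \eqref{decay}.
\end{proof}

The next four lemmas also assume (H1) and (H2). Let $Y_i^N$ be the rescaled walk from the site at time $t_i$ nearest to $x_i$. Let $\theta^N_{ij}$ be the meeting times of these walks. Paths are extended as constants before their starting times.

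\begin{lemma}\label{fdd}
The family $(Y_i^N,\theta_{ij}^N)_{i,j}$ converges in distribution to $(Y_i,\theta_{ij})_{i,j}$ in the product topology. Almost surely, for distinct $i,j,l$, the time $\theta_{ij}$ is not dyadic, no path jumps at $\theta_{ij}$ or at a dyadic time, and $\theta_{ij}=\theta_{il}<\infty$ implies $\theta_{jl}<\theta_{ij}$.
\end{lemma}

\begin{proof}
Let $\tau_{ij}$ be the first meeting time of $X_i$ and $X_j$. Their difference has no atoms at fixed times after $t_i\vee t_j$. By the compensation formula, almost surely neither process jumps at a time when the difference or its left limit vanishes. So $\tau_{ij}$ is a continuity point of both, and no left limit of the difference vanishes earlier. Conditioning on all processes but one shows that the finite $\tau_{ij}$, $i<j$, are almost surely distinct and are continuity points of every $X_l$. They are not dyadic, again by the absence of atoms.

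Couple independent rescaled walks so that they converge almost surely to the $X_i$. By the previous paragraph, their meeting times satisfy $\liminf\tau_{ij}^N\ge\tau_{ij}$. The Markov property at time $t_i\vee t_j$ and the uniform convergence of $\chi_N$ give $\E e^{-\tau^N_{ij}}\to\E e^{-\tau_{ij}}$. Hence $\tau^N_{ij}\to\tau_{ij}$ in probability in $(-\infty,\infty]$.

The path $Y_j$ leaves $X_j$ at time $\kappa_j=\min\{\tau_{ij}:i<j,\ \tau_{ij}<\kappa_i\}$. So $Y_1,\dots,Y_n$ are obtained by cutting and pasting $X_1,\dots,X_n$ at the times $\tau_{ij}$, in a manner determined by the order of these times. Exactly two groups of paths merge at each merging time. The same construction applied to the independent walks gives the law of $(Y^N_i)$. All the claims follow.
\end{proof}

For dyadic $s<r<u$ and a positive integer $L>u$, let $K_N(s,r,u,L)\le\infty$ be the least $k$ with the following property. Every walk that starts at or before time $s$, and visits $[-L,L]$ during $[r,L]$, has met by time $u$ some $Y_i^N$ with $i\le k$ and $t_i=r$.

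\begin{lemma}\label{cover}
We have $\lim_{k\to\infty}\limsup_N\P(K_N(s,r,u,L)>k)=0$.
\end{lemma}

\begin{proof}
At time $r$, the walks started by time $s$ occupy a set that is independent of the later arrows. By \eqref{rho}, each site belongs to it with probability at most $C/B_N$.

Let $n$ be the number of steps from time $r$ to time $L$. Choose $M_0$ with $\P(\max_{k\le n}|\bar S_k|\le M_0)\ge1/2$ for all $N$. The probability that a walk visits $[-L,L]$ during $[r,L]$ is at most twice the probability that it lies in $[-L-M_0,L+M_0]$ at time $L$. Sum over the sites outside $[-M,M]$ at time $r$. The expected number of particles that come from these sites and make such a visit is at most
\[
C(L+M_0)\,\P(|\bar S_n|>M-L-M_0).
\]
This is small, uniformly in $N$, when $M$ is large.

Next take $k$ so that the points $x_i$ with $i\le k$ and $t_i=r$ are $\delta$-dense in $[-M,M]$. For large $N$, the expected number of particles in $[-M,M]$ that fail to meet the nearest of these $Y_i^N$ by time $u$ is at most $CM\sup_{|x|\le2\delta}(1-\chi_N(x))$. Let $N\to\infty$ and then $\delta\to0$.
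\end{proof}

The following two lemmas are proved in Section 4. Consider the leaves $v$ that are founders of a site at time $u$ with rescaled age in $[1/L,L]$, and that satisfy $|\gamma_v(u)|\le L$ or $|\gamma_v(\sigma_v)|\le L$. Taking the maximum over these leaves, put
\[
W_N(u,L,\eps)=1\wedge\max_v\sup_{0\le s\le\eps}|\gamma_v(\sigma_v+s)-\gamma_v(\sigma_v)| .
\]

\begin{lemma}\label{birth}
For $L\ge1$ and $\eps\le1/(10L)$,
\[
\limsup_N\P\big(W_N(u,L,\eps)>C\eps^{1/8}\big)\le C_L\,\eps^{1/8}.
\]
\end{lemma}

\begin{lemma}\label{ties}
Fix $u$ and $L\ge1$. Let $P_N(h)$ be the probability that two distinct sites at time $u$, with rescaled positions in $[-L,L]$, have rescaled ages that are at least $1/L$ and differ by at most $h$. Then $\lim_{h\downarrow0}\limsup_NP_N(h)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}: (a), (c) and sufficiency in (b)]
Assume (H1) and (H2). Let $v^N(i,t)$ be the founder of the site occupied by $Y_i^N$ at time $t$, and let $\beta_i^N(t)$ be its birth time.

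\emph{Step 1: a coupling.} Consider the countable family of variables
\[
Y_i^N,\quad\theta_{ij}^N,\quad K_N(s,r,u,L),\quad W_N(u,L,2^{-k}),\quad\beta_i^N(u),
\]
with $s,r,u$ dyadic and $u>t_i$ in the last. Apart from the paths, they take values in compact spaces once infinite values are allowed. So every subsequence has a further subsequence along which they can be coupled to converge almost surely. We sample the arrows conditionally on these variables, and work along this subsequence. Almost surely the following hold.
\begin{itemize}
\item[(C)] Each $K_N(s,r,u,L)$ is eventually constant and finite.
\item[(W)] $\lim_k\lim_NW_N(u,L,2^{-k})=0$.
\item[(F)] Each $\beta_i^N(u)$ has a finite limit.
\item[(T)] If $t_i,t_j<u<\theta_{ij}$, then $\lim\beta_i^N(u)\ne\lim\beta_j^N(u)$.
\end{itemize}
Indeed, (C) follows from Lemma~\ref{cover}, and (W) from Lemma~\ref{birth} and monotonicity in $\eps$. Property (T) follows from Lemma~\ref{ties} and Fatou's lemma. Property (F) follows from \eqref{decay} and the bound
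\[
\P(\beta_i^N(u)<u-t)\le\P(|Y_i^N(u)|>M)+(2MB_N+1)\rho_{\lfloor tN\rfloor-1}.
\]
When we use (C) below, $L$ is always taken large enough.

\emph{Step 2: ages along the paths $Y_i$.} Let $u>t_i$ be dyadic and put $\beta^*=\lim\beta_i^N(u)$. If $\theta_{ij}\le u$, then $\theta_{ij}<u$, and so $\beta^*\le t_j$. Conversely, take dyadic $\beta^*<s<r<u$ and apply (C) to the walk from $v^N(i,u)$. For large $N$, the walk $Y_i^N$ has met by time $u$ one of finitely many $Y_l^N$ with $t_l=r$. Hence $\beta_i(u)\le r$. This proves $\beta_i^N(u)\to\beta_i(u)$.

Fix $j$ and dyadic $t_j<s<r<u<T$. By (C) there is a finite set $I\ni j$, with $t_l<u$ for $l\in I$, that has the following property for large $N$. Every walk that starts by time $s$ and meets $Y_j^N$ by time $T$ has met some $Y_l^N$, $l\in I$, by time $u$. Apply this to $v^N(j,t)$, and also to the walks $Y_m^N$ with $t_m\le t_j$ and $\theta_{jm}\le t$. For $u\le t\le T$ we obtain
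\begin{align*}
\beta_j^N(t)&=\min\{\beta_l^N(u):l\in I,\ \theta^N_{jl}\le t\},\\
\beta_j(t)&=\min\{\beta_l(u):l\in I,\ \theta_{jl}\le t\}.
\end{align*}
Thus $\beta_j$ is a right-continuous step function on $[u,T]$ that jumps only at meeting times. If $\theta_{jl}=\theta_{jl'}\in(u,T)$ with $l\neq l'$, then $\theta_{ll'}<\theta_{jl}$, and so $\theta^N_{jl}=\theta^N_{jl'}$ for large $N$. Hence $\beta_j^N\to\beta_j$ in the $J_1$ topology on $[u,T]$.

A first moment bound and \eqref{rho} give, for $\eps,h\in(0,1)$,
\[
\limsup_N\P\big(\beta_j^N(t_j+h)<t_j-\eps\big)\le\limsup_N\rho_{\lfloor\eps N\rfloor-1}R_{\lceil hN\rceil+1}\le C\sqrt h/\eps .
\]
So $a_j(t_j+)=0$ almost surely, and $(Y_j,a_j)$ is an aged path.

\emph{Step 3: the branches.} Call $(i,u)$ a \emph{marker} for $\sigma$ if $u>t_i$ is dyadic and $\beta_i(u)=\sigma$. Every $\sigma\in\Sigma$ has a marker. Let $(i,u)$ be one, and let $u'\in(\sigma,u]$ be dyadic. We claim that $\sigma$ has a marker $(j,u')$, and that every such marker satisfies $v^N(j,u')=v^N(i,u)$ for large $N$.

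Take dyadic $\sigma<s<r<u'$. By (C), for large $N$ the walk from $v^N(i,u)$ is at time $u'$ on one of finitely many $Y_l^N$ with $t_l=r$. Then $v^N(i,u)=v^N(l,u')$. Any $l$ that occurs for infinitely many $N$ has $\beta_l(u')=\sigma$, so $(l,u')$ is a marker. If $(j,u')$ is any marker for $\sigma$, then (T) gives $\theta_{jl}<u'$. So $v^N(j,u')=v^N(l,u')$ for large $N$, which proves the claim.

Thus any two markers for $\sigma$ designate the same leaf for large $N$. Fix one marker, and let $e^N_\sigma$ be the branch of its leaf. For markers $(j,u')$ and $(i,u)$ with $u'\le u$ we get $\theta_{ij}\le u$, and $\beta_j=\sigma$ on $[u',u]$. So $e_\sigma$ is well defined on $(\sigma,\infty)$. Its age is $s-\sigma$ before $\zeta$. If $\zeta$ is finite, it is the first jump time of the age, and hence a meeting time.

The birth time of $e^N_\sigma$ tends to $\sigma$. Its death time tends to $\zeta$, because every dyadic time in $(\sigma,\zeta)$ carries a marker, while $\lim\beta_j^N(u)<\sigma$ for dyadic $u>\zeta$.

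After the time $u'$ of a marker $(j,u')$, the branch $e^N_\sigma$ has position $Y_j^N(t)$ and age $t-\beta_j^N(t-\frac1{2N})$. These converge by Lemma~\ref{fdd} and Step 2. They converge jointly, because the limits have no common jump. By (W), applied at one fixed marker, the oscillation of $e_\sigma^N$ before time $u'$ tends to $0$ as $N\to\infty$ and then $u'\downarrow\sigma$. The same bound passes to $e_\sigma$. Hence $\gamma(\sigma+)$ exists and $e_\sigma^N\to e_\sigma$.

For $s>t_j$, the branch with birth time $\beta_j(s)$ is alive at $s$ and coincides with $(Y_j,a_j)$ from $s$ on. Every branch coincides with some $(Y_j,a_j)$ from any given time after its birth. It follows that $\cS$ is a forest, and that $\cS$ and $\cS_0$ have the same maximal projections.

For $\sigma'<\sigma$ in $\Sigma$, take markers $(j',u')$ and $(j,u)$ with $u'\le u$. Then $\theta_{jj'}>u$ and $\theta(e_\sigma,e_{\sigma'})=\theta_{jj'}\ge\zeta(e_\sigma)$. With Lemma~\ref{fdd}, this shows that $\cS$ is regular. For large $N$, $\theta(e^N_\sigma,e^N_{\sigma'})$ is within $1/N$ of $\theta^N_{jj'}$. So condition (A) of Proposition~\ref{det} holds.

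\emph{Step 4: there are no other branches.} Suppose that (B) fails for some $L$. Let $\Sigma_k\uparrow\Sigma$ be finite sets. There are then $N_k\to\infty$ and leaves $v_k$, meeting the condition in (B) at times $s_k$, whose branches are not among the $e_\sigma^{N_k}$ with $\sigma\in\Sigma_k$. We may assume $s_k\to s_*$. Take dyadic $s<r<u$ in $(s_*-1/L,s_*)$. By (C), along a subsequence, $v_k=v^{N_k}(l,u)$ for a fixed $l$. So $v_k$ is the leaf of $e^{N_k}_{\beta_l(u)}$ for large $k$, a contradiction. Proposition~\ref{det} now gives $\cS\in\cX$ and $d_\cX(\Gamma^N,\cS)\to0$.

Apply (W) at a finite grid of dyadic times of mesh at most $1/(8L)$. It yields $\eps\in(0,1/L)$ such that, for large $N$, every branch of $\Gamma^N$ in the set \eqref{EL} has $|\gamma(\sigma+\eps)|\le L+1$. These branches are therefore covered by (B) with a larger $L$. Vague convergence follows from (A).

The forest $\cS$ is a function of $(Y_i)$, so its law does not depend on the subsequence. This proves (c) and the sufficiency in (b). It also proves (a), provided some sequence of kernels satisfies (H1) and (H2).

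\emph{Step 5: such kernels exist.} Let $B_N=N^{2/3}$ and $\mu_N=0$. Let $p_N$ be the law of $\lfloor B_NX_{1/N}+V\rfloor$, where $V$ is uniform on $[0,1)$ and independent of $X$. The rounding errors are centred and bounded by $1$, and $N/B_N^2\to0$. So (H1) holds.

Put $\Lambda(z)=(\sin(z/2)/(z/2))^2$. Poisson summation gives
\[
\varphi_N(z)=\sum_{j\in\Z}\Lambda(z+2\pi j)\,e^{-\psi(B_N(z+2\pi j))/N},\qquad\sum_{j\in\Z}\Lambda(z+2\pi j)=1 .
\]
For $|z|\le\pi$ it follows that $1-|\varphi_N(z)|\ge c\min\{1,\Re\psi(B_Nz)/N\}$. Hence $f_N\le Cf+C/N$ on $[-\pi B_N,\pi B_N]$. Since $B_N/N\to0$, we get $\int f_N\to\int f$, which is (H2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: necessity in (b)]
Assume $\Gamma^N\Rightarrow\cS$. We use the following consequence of the definition of $d_\cX$. If $d_\cX(\Gamma^N,\cS)\to0$, then every subsequence has a further subsequence along which $d(\Pi_t\Gamma^N,\Pi_t\cS)\to0$ for almost every $t$.

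To prove (H1), choose $\ell>0$ such that almost surely no path of $\cS$ has age $\ell$ at time $0$. This excludes only countably many $\ell$. Among the paths of a forest $\Gamma$ with $a(0)>\ell$ and $\gamma(0)>0$, take one with $\gamma(0)$ minimal. Put $\Phi(\Gamma)=\gamma(1)-\gamma(0)$. Such a path exists almost surely in $\Gamma^N$ and in $\cS$, as one sees by starting paths far to the right at a time before $-\ell$. In $\Gamma^N$ the choice depends only on the arrows from negative times. So $\Phi(\Gamma^N)$ has the law of $\bar S_N$.

Almost surely the paths of $\cS$ are continuous at times $0$ and $1$, and none is at the origin at time $0$. For all but countably many $t$, no element of $\Pi_t\cS$ begins at time $0$. For such $t>1$, convergence of $\Pi_t\Gamma^N$ to $\Pi_t\cS$ implies Hausdorff convergence of the sets of triples $(\gamma(0),a(0),\gamma(1))$ of the elements defined at time $0$. Taking $t$ large, we see that $d_\cX(\Gamma^N,\cS)\to0$ implies $\Phi(\Gamma^N)\to\Phi(\cS)$. Hence $\bar S_N\Rightarrow\Phi(\cS)$. The same conclusion for the kernels of Step 5 shows that $\Phi(\cS)$ has the law of $X_1$. This proves (H1).

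To prove (H2), fix $x\ne0$. Take independent rescaled walks $X^N,\tilde X^N$, started at time $0$ from the sites $0$ and $\lfloor xB_N\rfloor$, that follow the arrows up to their meeting time $\tau^N$. Along a subsequence we may suppose that $(X^N,\tilde X^N,\tau^N,\Gamma^N)$ converges almost surely to $(X,\tilde X,\tau^*,\cS)$. Here $X$ and $\tilde X$ are independent copies of the L\'evy process. As in Lemma~\ref{fdd}, their meeting time $\tau$ satisfies $0<\tau\le\tau^*$.

Suppose $\tau<T<\tau^*$. For large $t$ and $N$, the restrictions of $X^N$ and $\tilde X^N$ to $[\tau/2,T]$ are pieces of elements of $\Pi_t\Gamma^N$. Since $\Pi_t\cS$ is finite, $X$ and $\tilde X$ agree on $(\tau/2,T)$ with the positions of two paths of $\cS$. These paths meet at time $\tau$, so $X=\tilde X$ on $[\tau,T)$. This has probability zero, because $\{s:X_s=\tilde X_s\}$ is almost surely Lebesgue null.

Thus $\tau^*=\tau$, and $\chi_N(\lfloor xB_N\rfloor/B_N)\to\chi(x)$. By Fatou's lemma,
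\[
\frac1U=\int\chi\le\liminf_N\frac1{B_N}\sum_{y\in\Z/B_N}\chi_N(y)=\liminf_N\frac1{U_N\,N(1-e^{-1/N})}.
\]
So $\limsup U_N\le U$. Fatou's lemma applied to $f_N$ gives $\liminf U_N\ge U$.
\end{proof}

\section{Path properties}

The proof of Theorem~\ref{main} yields the following extensions of Propositions 4.1 and 4.2 of \cite{MR}. They hold under \eqref{D}, and in particular for every stable web with $1<\alpha\le2$.

\begin{proposition}\label{p1}
Almost surely, $\lim_{s\downarrow\sigma}\gamma(s)$ exists for every path $(\gamma,a)$ of $\cS$.
\end{proposition}

\begin{proposition}\label{p2}
Almost surely, there is no time at which two paths of $\cS$ have different positions and the same age.
\end{proposition}

Proposition~\ref{p1} was obtained in Step 3. If Proposition~\ref{p2} failed at some time, then by Step 2 and right-continuity it would fail at a slightly later dyadic time, contradicting (T).

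\begin{remark}
One can adjoin paths to a collection without changing any of its maximal projections. Proposition~\ref{p1} concerns the branches, which are the $\eps$-paths in the sense of \cite{MR}. We make no claim about arbitrary adjoined paths.
\end{remark}

It remains to prove Lemmas~\ref{birth} and \ref{ties}. We assume (H1) and (H2). By translation invariance we may take $u=0$. The idea of the first proof is that a voter cluster must be small shortly before it dies, and that it spends little time being small.

\begin{proof}[Proof of Lemma~\ref{birth}]
Write $\eta_k=\eta_k^{\{0\}}$ and $T=T_{\{0\}}$. Let $\mathcal B$ be the event that $N/L\le T-1\le LN$ and that the rescaled walk of the founder of $(0,0)$ oscillates by more than $C\eps^{1/8}$ in its first $\eps N$ steps. Each of the two windows in the definition of $W_N$ contains at most $2LB_N+1$ sites at any given lattice time. By translation invariance, the expected number of offending leaves is at most $2(2LB_N+1)\P(\mathcal B)$. So it suffices to prove $\P(\mathcal B)\le C_L\eps^{1/8}/B_N$ for large $N$.

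Let $n_0\ge1$ be the least power of two with $n_0\ge N/B_N^2$. Then $n_0/N\to0$. We claim that
\begin{equation}\label{n0}
\rho_{n_0}\ge c,\qquad n_0(1-\rho_1)\le C .
\end{equation}
If $n_0=1$, this follows from $\rho_1\ge1/2$. Otherwise $n_0<2N/B_N^2$, and the first bound follows from \eqref{rho}. For the second, note that $\rho_1\ge\max_jp_N(j)\ge\P(Z_1=0)$. Also $\P(Z_1\ne0)\le CB_N^2/N$, by \eqref{max} with $\delta=1/(3B_N)$.

For each power of two $n\in[n_0,\eps N]$, put
\[
s=n/N,\qquad\delta=s^{1/8},\qquad K=s^{-1/16}.
\]
Let $J_n=[2n,4n]$ for $n>n_0$, and let $J_{n_0}=[0,4n_0]$. Let $\mathcal B_n$ be the event that $N/L\le T-1\le LN$ and that the founder's rescaled walk oscillates by more than $\delta$ over the steps in $J_n$. The intervals $J_n$ cover $[0,\eps N]$, and the corresponding $\delta$ sum to at most $C\eps^{1/8}$. So $\mathcal B\subset\bigcup_n\mathcal B_n$.

Put $k_0=\lceil N/(2L)\rceil$. On $\mathcal B_n$, define $i$ by $(i+4)n\le T-1<(i+5)n$. Then $k_0\le in\le LN$. We bound the probability of $\mathcal B_n$ with a given $i$ in two ways, conditionally on $\cF_{in}$. Write $A=\eta_{in}$.

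First, the cluster must die within $5n$ further steps. By \eqref{surv} and Proposition~\ref{density}, this has probability at most $e^{-c|A|\rho_n}$.

Second, suppose $n>n_0$. Some site of age at least $n$ at lattice time $-(i+3)n$ must start a walk that oscillates by more than $\delta$ and is in $A$ after $3n$ steps. Sum over the starting site and use \eqref{max}. The expected number of such sites is at most $C|A|\rho_ns/\delta^2$. If $n=n_0$, we count instead the leaves at the $n_0$ possible birth times. A site is a leaf with probability $1-\rho_1$, independently of its future walk. This gives $Cn_0(1-\rho_1)|A|s/\delta^2$, which by \eqref{n0} is again at most $C|A|\rho_ns/\delta^2$.

Put $m=K/\rho_n$. Use the first bound when $|A|>m$ and the second when $|A|\le m$. This gives
\begin{equation}\label{Bn}
\P(\mathcal B_n)\le\frac Ls\,\rho_{k_0}e^{-cK}+\frac{CKs}{\delta^2}\,\E\,\#\{i:k_0\le in\le LN,\ 0<|\eta_{in}|\le m\}.
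\end{equation}

To estimate the expectation, let $n'=\lceil C'mN/B_N\rceil$ with $C'$ large. If $n'\le N$, then $m\rho_{n'}\le1/2$ by \eqref{rho}. So each time the cluster has size at most $m$, it dies within $n'$ steps with conditional probability at least $1/2$. Given $\eta_{k_0}\neq\emptyset$, the count in \eqref{Bn} then has mean at most $2(1+n'/n)$. If $n'>N$, the count is at most $LN/n\le Ln'/n$.

By \eqref{rho} and $s\ge B_N^{-2}$,
\[
\frac{mN}{nB_N}=\frac K{sB_N\rho_n}\le\frac{CK}{\sqrt s}.
\]
So the expectation in \eqref{Bn} is at most $C_L\rho_{k_0}K/\sqrt s$, and
\[
\P(\mathcal B_n)\le C_L\rho_{k_0}\big(s^{-1}e^{-cK}+K^2\sqrt s/\delta^2\big)\le C_L\rho_{k_0}s^{1/8}.
\]
Sum over $n$ and use $\rho_{k_0}\le CL/B_N$.
\end{proof}

For the second lemma we show that, at every scale, one of two clusters has a fixed chance of dying well before the other.

\begin{proof}[Proof of Lemma~\ref{ties}]
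For $0<m<1$, let
\[
\Delta_N(m,h)=\sup\P(|T_A-T_{A'}|\le hN),
\]
the supremum being over disjoint $A,A'$ with $mB_N\le|A|+|A'|\le B_N/m$. Either set may be empty. Put $\Delta(m)=\lim_{h\downarrow0}\limsup_N\Delta_N(m,h)$ and $\Delta=\sup_m\Delta(m)$. We first show that $\Delta=0$.

Fix $m$, a small $\eps>0$, and sets $A,A'$ as above with $|A|\ge|A'|$. Let $n$ be the least integer with $|A|\rho_n\le1/2$. By Proposition~\ref{density}, $|A|\rho_n\ge c$ for an absolute constant $c$. By \eqref{decay}, $n\le tN$ for large $N$, where $t$ depends only on $m$. Lemma~\ref{neg} and \eqref{surv} give
\[
\P(T_{A'}\le n<T_A)\ge\P(T_A>n)\,\P(T_{A'}\le n)\ge\tfrac12(1-e^{-c})=:c_0 .
\]

Using \eqref{rho}, choose successively $h_1>0$, $m_1\in(0,m)$, $h_2>0$ and $m_2\in(0,\eps m)$ so that the following hold for large $N$, with $j=\lfloor h_1N\rfloor$ and $q=\lfloor h_2N\rfloor$:
\begin{align*}
R_j&\le2\eps mB_N,& m_1B_N\rho_j&\le\eps,\\
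2(tN/q+1)e^{-m_1B_N\rho_{2q}}&\le\eps,& m_2B_N\rho_q&\le1/2 .
\end{align*}
The third choice is possible because $\liminf_NB_N\rho_{2q}\ge c/\sqrt{h_2}$. These constants do not depend on $A,A'$.

Let $M_k=|\eta_k^{A\cup A'}|$. Let $\nu$ be the smaller of $n$ and the first multiple $k$ of $q$ with $M_k\le m_1B_N$. By \eqref{atom},
\[
\P(n<T_A\le n+j)\le R_j/(4|A|)\le\eps .
\]
By \eqref{surv}, $\P(\nu<n,\ T_A>n+j)\le m_1B_N\rho_j\le\eps$. So the event $\mathcal E=\{\nu=n,\ T_{A'}\le n\}$, which belongs to $\cF_\nu$, has probability at least $c_0-2\eps$.

Optional stopping gives $\P(M_\nu>B_N/m_2)\le m_2/m\le\eps$. Next, if $|D|>m_1B_N$ and $i\le q$, then \eqref{surv} gives
\[
\tfrac12\,\P(|\eta_i^D|<m_2B_N)\le\P(T_D\le2q)\le e^{-m_1B_N\rho_{2q}} .
\]
At the last multiple of $q$ strictly before $\nu$, the mass exceeds $m_1B_N$. A union bound over these multiples gives $\P(M_\nu<m_2B_N)\le\eps$.

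Now condition on $\cF_\nu$, on the event $m_2B_N\le M_\nu\le B_N/m_2$. Off $\mathcal E$, the Markov property bounds the conditional probability of $|T_A-T_{A'}|\le hN$ by $\Delta_N(m_2,h)$. On $\mathcal E$, the remaining cluster would have to die within $hN$ steps. This has probability at most $\exp(-m_2B_N\rho_{\lceil hN\rceil})$, which tends to $0$ as $N\to\infty$ and then $h\to0$. Therefore
\[
\Delta(m)\le(1-c_0+2\eps)\Delta+2\eps .
\]
Letting $\eps\to0$ and taking the supremum over $m$ gives $\Delta\le(1-c_0)\Delta$. So $\Delta=0$.

Finally, put $k=\lfloor N/(2L)\rfloor$. By Markov's inequality, the probability that some site $x$ in the window has $|\eta_k^{\{x\}}|>B_N/(2m)$ is at most $CLm$. Two given sites both have nonempty clusters at step $k$ with probability at most $\rho_k^2$, by Lemma~\ref{neg}. If the total size of the two clusters is less than $mB_N$, they survive $k$ more steps with probability at most $mB_N\rho_k$. If it lies in $[mB_N,B_N/m]$, the bound $\Delta_N(m,h)$ applies. Hence
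\[
P_N(h)\le CLm+CL^2(B_N\rho_k)^2\big(mB_N\rho_k+\Delta_N(m,h)\big).
\]
Since $B_N\rho_k\le CL$, the lemma follows on letting $N\to\infty$, then $h\to0$, and then $m\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$, \emph{Ann. Probab.} 9 (1981), 909--936.

\bibitem{BMRV} S. Belhaouari, T. Mountford, R. Sun and G. Valle, Convergence results and sharp estimates for the voter model interfaces, \emph{Electron. J. Probab.} 11 (2006), 768--801.

\bibitem{BGS} N. Berestycki, C. Garban and A. Sen, Coalescing Brownian flows: a new approach, \emph{Ann. Probab.} 43 (2015), 3177--3215.

\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BG} M. Bramson and D. Griffeath, Asymptotics for interacting particle systems on $\Z^d$, \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

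\bibitem{EH} H. Edelsbrunner and J. Harer, \emph{Computational Topology: An Introduction}, American Mathematical Society, 2010.

\bibitem{EMS} S. N. Evans, B. Morris and A. Sen, Coalescing systems of non-Brownian particles, \emph{Probab. Theory Related Fields} 156 (2013), 307--342.

\bibitem{FINR} L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, The Brownian web: characterization and convergence, \emph{Ann. Probab.} 32 (2004), 2857--2883.

\bibitem{FS} N. Freeman and J. M. Swart, Tightness criteria for random compact sets of cadlag paths, arXiv:2501.06930.

\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang, Mean field behavior during the Big Bang regime for coalescing random walks, \emph{Ann. Probab.} 50 (2022); arXiv:2105.11585.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, 1971.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

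\bibitem{MR} T. Mountford and K. Ravishankar, Construction and convergence results for stable webs, \emph{Stochastic Process. Appl.} (2024), article 104415. Numbering refers to arXiv:2106.02944.

\bibitem{MRV} T. Mountford, K. Ravishankar and G. Valle, A construction of the stable web, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16 (2019), 787--807.

\bibitem{NRS} C. M. Newman, K. Ravishankar and R. Sun, Convergence of coalescing nonsimple random walks to the Brownian web, \emph{Electron. J. Probab.} 10 (2005), 21--60.

\end{thebibliography}

\end{document}
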